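\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

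\title[Parabolic Dirichlet Problems on Lipschitz Domains]{Parabolic Dirichlet Problems on Lipschitz Domains in Weighted Triebel-Lizorkin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order parabolic equations with inhomogeneous Dirichlet data on bounded Lipschitz domains. For the heat equation we prove that weighted $L_q$-maximal regularity in power weighted Triebel-Lizorkin spaces is equivalent to the solvability of one elliptic problem. For boundary data of spatial smoothness less than one, this determines exactly the parameters for which maximal regularity holds on all Lipschitz domains. The sufficiency part extends to variable coefficients. It includes the microscopic parameter $r=1$ and the critical case of the compatibility condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work \cite{Li18} of Lindemulder, who solved the maximal regularity problem for second order parabolic equations with inhomogeneous Dirichlet data in weighted Triebel-Lizorkin spaces on $C^\infty$-domains. We determine to what extent that result survives on Lipschitz domains.

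A maximal regularity theorem identifies the exact class of data belonging to a given class of solutions. No regularity is then lost when the linear problem is used in a fixed point argument for a nonlinear one, see \cite{PS}. We explain our result for the heat equation
\begin{equation}\label{eq:heat}
\left\{\begin{array}{rll}
\partial_tu-\Delta u&=f&\quad\text{on } J\times\dom,\\
u_{|\partial\dom}&=g&\quad\text{on } J\times\partial\dom,\\
u(0)&=0&\quad\text{on } \dom,
\end{array}\right.
\end{equation}
where $J=(0,T)$, $T\in(0,\infty]$, and $\dom\subset\R^d$, $d\ge2$, is a bounded domain. Put $\rho=\dist(\,\cdot\,,\partial\dom)$ and $v_\mu(t)=|t|^\mu$. We write $L_{p,\gamma}$, $W^k_{p,\gamma}$, $F^s_{p,r,\gamma}$ and $B^s_{p,q,\gamma}$ for the Lebesgue, Sobolev, Triebel-Lizorkin and Besov spaces on $\dom$ with weight $w_\gamma=\rho^\gamma$. The parameters are
\begin{equation}\label{eq:par}
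q,p\in(1,\infty),\quad r\in[1,\infty),\quad \mu\in(-1,q-1),\quad \gamma>-1,\quad
\tfrac{1+\gamma}{p}-2<s<\tfrac{1+\gamma}{p},
\end{equation}
and we set
\begin{equation}\label{eq:delta}
\delta=1+\frac s2-\frac{1+\gamma}{2p}\in(0,1),\qquad \nu=\gamma-sp=2p(1-\delta)-1 .
\end{equation}
For a time weight $v$, the spaces of solutions and of boundary data are
\begin{align*}
\M(J)&=W^1_q(J,v;F^s_{p,r,\gamma})\cap L_q(J,v;F^{s+2}_{p,r,\gamma}),\\
\B(J)&=F^\delta_{q,p}(J,v;L_p(\partial\dom))\cap L_q(J,v;B^{2\delta}_{p,p}(\partial\dom)).
\end{align*}
On $J=(0,T)$ we always take $v=v_\mu$. We put ${}_0\M(J)=\{u\in\M(J):u(0)=0\}$ and
\[
{}_0\B(J)=\{g\in\B(J):t^{-\delta}g\in L_q(J,v_\mu;L_p(\partial\dom))\},
\]
with the natural norm. The last condition is void if $\delta<\frac{1+\mu}q$, and it means $g(0)=0$ if $\delta>\frac{1+\mu}q$ (Lemma~\ref{lem:zero}). The question is whether
\begin{equation}\label{eq:iso}
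{}_0\M(J)\longrightarrow L_q(J,v_\mu;F^s_{p,r,\gamma})\oplus{}_0\B(J),\qquad u\mapsto(\partial_tu-\Delta u,\tr u),
\end{equation}
is an isomorphism. In this setting the main result of \cite{Li18} reads as follows.

\begin{thm}[{\cite[Theorem~4.5 and Remark~4.6]{Li18}}]
If $\dom$ is a bounded $C^\infty$-domain, $r>1$ and $\delta\ne\frac{1+\mu}q$, then \eqref{eq:iso} is an isomorphism.
\end{thm}

This followed the $L_q$-$L_p$-theory of \cite{DHP,Li20,LV}, and it was extended to higher order systems on smooth domains in \cite{HL}. The closest result on less regular domains is due to Denk and Roodenburg \cite{DR}. They treat \eqref{eq:heat} in the Sobolev spaces $W^k_{p,\nu+kp}$ on $C^{1,\kappa}$-domains, $\kappa\in[0,1)$, for $2\delta<1+\kappa$ and $\delta\notin\{\frac12,\frac{1+\mu}q\}$. Their proof rests on the $H^\infty$-calculus of Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV}, who ask whether $C^1$ can be weakened to Lipschitz when $\delta<\frac12$. For $q=p$ see also \cite{KKW}.

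On Lipschitz domains, the sharp elliptic theory is due to Jerison and Kenig \cite{JK}. Jakab and Mitrea \cite{JM} obtained a sharp parabolic counterpart in unweighted parabolic Besov spaces. Brown and Shen \cite{BS} treated boundary data in $L_q(L_p)$, and Wood \cite{Wo} proved unweighted maximal regularity for $g=0$. Weighted Sobolev theories for $g=0$ and $q=p$, on even rougher domains, are due to Kim \cite{Kim} and Seo \cite{Seo}. The latter covers all $\delta<\frac12$ on convex domains. Under an exterior cone condition it covers an interval around $\delta=\frac1{2p}$, which for $d\ge3$ shrinks to this point as the cone gets thinner.

Our main result is Theorem~\ref{thm:main}. For \eqref{eq:heat} it has a converse, and together they give the following characterization. Here $W^2_{p,\nu,\Dir}=\{u\in W^2_{p,\nu}:\tr u=0\}$.

\begin{thm}\label{thm:intro1}
Let $\dom$ be a bounded Lipschitz domain, $p\in(1,\infty)$, $\delta\in(0,\frac12)$ and $\nu=2p(1-\delta)-1$. The following are equivalent.
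\begin{enumerate}[(a)]
\item The elliptic problem is well-posed:
\begin{equation}\label{H}
\Delta:W^2_{p,\nu,\Dir}\longrightarrow L_{p,\nu}\quad\text{is bijective.}\tag{H}
\end{equation}
\item The map \eqref{eq:iso} is an isomorphism for all $T$ and all $q,r,\mu,\gamma,s$ satisfying \eqref{eq:par} and \eqref{eq:delta}.
\item The map \eqref{eq:iso} is an isomorphism for one such choice with $\mu=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:intro2}
Let $p\in(1,\infty)$ and $\delta\in(0,\frac12)$. Statement (b) holds on every bounded Lipschitz domain in $\R^d$ if and only if
\begin{equation}\label{eq:range}
\frac1p-\frac12\le\delta\le\frac1p\quad(d\ge3),\qquad\qquad \Big|2\delta-\frac1p\Big|\le\frac12\quad(d=2).
\end{equation}
On bounded convex domains it holds for all $\delta\in(0,\frac12)$. On bounded $C^{1,\kappa}$-domains, $\kappa\in[0,1]$, it holds for all $\delta\in(0,\frac{1+\kappa}2)$.
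\end{thm}

For instance, for $p=2$ every $\delta\in(0,\frac12)$ is allowed on every Lipschitz domain, with arbitrary $q$, $r$, $\mu$ and $\gamma$. On the way we show that $W^k_{p,\gamma}=F^k_{p,2,\gamma}$ for all $\gamma>-1$. Hence Theorem~\ref{thm:intro2} contains the result of \cite{DR} on \eqref{eq:heat}, including the two values of $\delta$ excluded there, and it answers the question from \cite{LLRV} as far as maximal regularity is concerned. Theorem~\ref{thm:main} also allows variable coefficients and nonzero initial values, and on bounded domains it contains \cite[Theorem~4.5]{Li18}. We do not treat unbounded domains or the $H^\infty$-calculus. For $\delta\ge\frac12$ on general Lipschitz domains we only treat $g=0$ (Theorem~\ref{thm:lap}).

The proofs in \cite{Li18,LLRV} perturb the half-space problem, which is not possible when the Lipschitz constant is large. We use positivity instead. By Minkowski's inequality, an estimate for the Green operator gives a zeroth order estimate for the heat equation. All derivatives are then recovered from interior estimates, as in Krylov's method \cite{Kr}. This works in $F^s_{p,r,\gamma}$ because, in the range \eqref{eq:par}, this space turns out to be determined by its restrictions to Whitney balls.

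\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:loc} describes $F^s_{p,r,\gamma}$ by means of Whitney balls, and Section~\ref{sec:trace} identifies the trace space. Section~\ref{sec:lap} treats the Laplacian with zero boundary data. Section~\ref{sec:mr} contains the main theorem and the proofs of Theorems \ref{thm:intro1} and~\ref{thm:intro2}.

\textbf{Notations and conventions.}
From now on $\dom$ is a bounded Lipschitz domain, $p,q\in(1,\infty)$ and $r,r'\in[1,\infty)$; here $r'$ is just a second microscopic parameter, whereas $p'=p/(p-1)$. We put $\N=\{0,1,\dots\}$. The Hardy-Littlewood maximal operator is denoted by $M$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}
For $\gamma>-1$ we have $w_\gamma\in A_\infty(\R^d)$. If $Q$ is a cube of side length $\ell\le1$ with $\dist(Q,\partial\dom)\lesssim\ell$, then
\begin{equation}\label{eq:cube}
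\int_Q\rho^\beta\lesssim\ell^{d+\beta}\quad(\beta>-1),\qquad
\rho\simeq\ell\ \text{ on some }E_Q\subset Q\text{ with }|E_Q|\ge\tfrac12|Q|.
\end{equation}
Hardy's inequality \cite[Section~8]{Ku} states that
\begin{equation}\label{eq:hardy}
\norm{u}_{L_{p,\beta}}\lesssim\norm{u}_{W^1_{p,\beta+p}}
\qquad\text{if }\beta>-1,\text{ or if }-p-1<\beta<-1\text{ and }\tr u=0 .
\end{equation}
With H\"older's inequality it gives $W^2_{p,\nu}\hookrightarrow W^1_1(\dom)$ for $\nu<2p-1$, so these functions have a trace in $L_1(\partial\dom)$. We also use that $M$ is bounded on $L_q(\R,v;\ell_p)$ for $v\in A_q(\R)$, see \cite{AJ}.

\subsection{$L_q$-maximal regularity}
A solution operator is called \emph{causal} if the solution vanishes for $t<0$ whenever the data do. The subscript in ${}_0W^1_p$ indicates a vanishing initial value.

\begin{prop}\label{prop:abstract}
Let $X_1\hookrightarrow X_0$ be a dense embedding of Banach spaces and $A\in\mathcal L(X_1,X_0)$. Suppose that $\partial_t+A$ maps ${}_0W^1_p(J;X_0)\cap L_p(J;X_1)$ bijectively onto $L_p(J;X_0)$.
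\begin{enumerate}[(i)]
\item Then $-A$ generates an analytic semigroup. In particular, $\lambda+A:X_1\to X_0$ is bijective for large $\lambda$.
\item If $J=\R_+$, then for all $q\in(1,\infty)$, $v\in A_q(\R)$ and $\lambda\ge0$ the operator $\partial_t+\lambda+A$ maps $W^1_q(\R,v;X_0)\cap L_q(\R,v;X_1)$ bijectively onto $L_q(\R,v;X_0)$. The inverse is causal and, uniformly in $\lambda$,
\[
\norm{u'}_{L_q(v;X_0)}+\norm{u}_{L_q(v;X_1)}+\lambda\norm{u}_{L_q(v;X_0)}\lesssim\norm{(\partial_t+\lambda+A)u}_{L_q(v;X_0)}.
\]
\end{enumerate}
\end{prop}

This is well known. Testing with $u(t)=\chi(t)x$ shows that $A$ is closed. Then \cite[Proposition~3.5.2]{PS} gives (i), and exponential stability if $J=\R_+$. Part (ii) for $\lambda=0$ is Calder\'on-Zygmund theory for the kernel $Ae^{-tA}$, see \cite{CF}. The case $\lambda>0$ follows because $\lambda\norm{u(t)}\lesssim M\norm{f}(t)$ for $u=e^{-\,\cdot\,(\lambda+A)}*f$.

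\subsection{Function spaces}
Let $(S_n)_{n\in\N}$ be the usual Littlewood-Paley operators and $w\in A_\infty$. The norm of $F^\sigma_{p,r}(\R^d,w)$ is $\norm{(2^{n\sigma}S_nf)_n}_{L_p(w;\ell_r)}$, and that of $B^\sigma_{p,q}(\R^d,w)$ is $\norm{(2^{n\sigma}S_nf)_n}_{\ell_q(L_p(w))}$, see \cite{Bui}. As in \cite{Li18}, Besov and Triebel-Lizorkin spaces on domains and intervals are defined by restriction.

Let $\Q_j$ be the set of dyadic cubes of side length $2^{-j}$, $j\in\N$. For a family $b=(b_Q)$ of scalars put
\[
\norm{b}_{f^\sigma(w)}=\Big\|\Big(\sum_{j\in\N}\sum_{Q\in\Q_j}|2^{j\sigma}b_Q|^r1_Q\Big)^{1/r}\Big\|_{L_p(w)}.
\]
Fix $c\ge1$ and $N\in\N$. An \emph{atom} for $Q\in\Q_j$ is a smooth function $a_Q$ supported in $cQ$ such that $|D^\alpha a_Q|\le c2^{j|\alpha|}$ for $|\alpha|\le N$ and, if $j\ge1$, $\int x^\alpha a_Q=0$ for $|\alpha|<N$. If $N$ is large, depending only on $p,r,w$ and a bound for $|\sigma|$, then for all families of atoms \cite{FJ,BH}
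\begin{equation}\label{eq:atoms}
\Big\|\sum_Qb_Qa_Q\Big\|_{F^\sigma_{p,r}(w)}\lesssim\norm{b}_{f^\sigma(w)},\qquad
\big\|\big(|Q|^{-1}\langle f,a_Q\rangle\big)_Q\big\|_{f^\sigma(w)}\lesssim\norm{f}_{F^\sigma_{p,r}(w)}.
\end{equation}

We use a reproducing formula of the type introduced by Rychkov \cite{Ry}. Take $\Phi\in C_c^\infty(B(0,1))$ with $\int\Phi=1$ and $\int x^\alpha\Phi=0$ for $1\le|\alpha|\le N$. Its support can be placed in any prescribed smaller ball. Put $\Phi_j=2^{jd}\Phi(2^j\cdot)$, $\Phi_j^\circ=3\Phi_j-2\Phi_j*\Phi_j$, $\varphi_0=\Phi$, $\psi_0=\Phi_0^\circ$ and, for $j\ge1$,
\[
\varphi_j=\Phi_j-\Phi_{j-1},\quad
\psi_j=3(\Phi_j+\Phi_{j-1})-2(\Phi_j*\Phi_j+\Phi_j*\Phi_{j-1}+\Phi_{j-1}*\Phi_{j-1}).
\]
For $j\ge1$ the moments of $\varphi_j$ and $\psi_j$ vanish up to order $N$. Since $\Phi_j^\circ*\Phi_j*f\to f$, telescoping gives, for each $m\in\N$,
\begin{equation}\label{eq:repr}
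f=\Phi_m^\circ*\Phi_m*f+\sum_{j>m}\psi_j*\varphi_j*f .
\end{equation}
Splitting the convolution integral over the cubes of $\Q_j$, we can write
\begin{equation}\label{eq:split}
\psi_j*g=\sum_{Q\in\Q_j}\big(\sup\nolimits_Q|g|\big)\,a_Q
\end{equation}
with atoms $a_Q$. The same holds for $\Phi_j^\circ*g$, except for the vanishing moments. Choosing $a_Q=|Q|\varphi_j(y_Q-\cdot\,)$ with suitable $y_Q\in cQ$ in \eqref{eq:atoms}, we get for each fixed $c$
\begin{equation}\label{eq:analysis}
\big\|\big(\sup\nolimits_{cQ}|\varphi_j*f|\big)_{j,\,Q\in\Q_j}\big\|_{f^\sigma(w)}\lesssim\norm{f}_{F^\sigma_{p,r}(w)}.
\end{equation}

The next lemma is a weighted form of results in \cite{Ry}. We include the short proof.

\begin{lemma}\label{lem:ext}
Let $\gamma>-1$. There is a linear extension operator $F^\sigma_{p,r,\gamma}\to F^\sigma_{p,r}(\R^d,w_\gamma)$ that is bounded for all $\sigma$ in any given bounded interval. Moreover,
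\begin{equation}\label{eq:lift}
\norm{u}_{F^{\sigma+1}_{p,r,\gamma}}\simeq\norm{u}_{F^\sigma_{p,r,\gamma}}+\norm{\nabla u}_{F^\sigma_{p,r,\gamma}},\qquad u\in\mathcal D'(\dom).
\end{equation}
\end{lemma}

\begin{proof}
Cover $\overline\dom$ by finitely many balls $B(z_i,\eps_i)$ with the following property: there is an open convex cone $\Gamma_i$ such that $x-y\in\dom$ for all $x\in U_i:=\dom\cap B(z_i,2\eps_i)$ and $y\in\Gamma_i\cap B(0,\eps_i)$. Let $(\chi_i)$ be a subordinate smooth partition of unity. Take $\Phi^i$ as above with support in $\Gamma_i\cap B(0,\eps_i/10)$, and set
\[
\mathcal Eu=\sum_i\chi_i\sum_{j\in\N}\psi^i_j*\big(1_{U_i}\,\varphi^i_j*u\big).
\]
By \eqref{eq:repr}, $\mathcal Eu=u$ on $\dom$. On $U_i$ we may replace $u$ in $\varphi^i_j*u$ by any of its extensions. So \eqref{eq:atoms}, \eqref{eq:split} and \eqref{eq:analysis} show that $\mathcal E$ is bounded.

For $j\ge1$ we have $\varphi^i_j=2^{-j}\operatorname{div}\Theta^i_j$, where $\Theta^i_j=2^{jd}\Theta^i(2^j\cdot)$ and $\Theta^i(x)=\int_{1/2}^1x\,\tau^{d-1}\Phi^i(\tau x)\,d\tau$. The field $\Theta^i$ is supported in $\Gamma_i\cap B(0,\eps_i)$, and its moments of order less than $N$ vanish. Hence $\varphi^i_j*u=2^{-j}\Theta^i_j*\nabla u$ on $U_i$, and the same estimates give ``$\lesssim$'' in \eqref{eq:lift}. The other inequality is clear.
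\end{proof}

By Lemma~\ref{lem:ext} and real interpolation on $\R^d$ \cite{Bui}, for $\vartheta\in(0,1)$,
\begin{equation}\label{eq:interp}
(F^s_{p,r,\gamma},F^{s+2}_{p,r,\gamma})_{\vartheta,q}=B^{s+2\vartheta}_{p,q,\gamma},\qquad
\norm{u}_{F^{s+2\vartheta}_{p,r,\gamma}}\lesssim\norm{u}_{F^s_{p,r,\gamma}}^{1-\vartheta}\norm{u}_{F^{s+2}_{p,r,\gamma}}^\vartheta .
\end{equation}
The embedding $F^{\sigma_1}_{p,r,\gamma}\hookrightarrow F^{\sigma_0}_{p,r,\gamma}$ is compact for $\sigma_1>\sigma_0$: it is the norm limit of the compact operators $u\mapsto\sum_{n\le m}(S_n\mathcal Eu)_{|\dom}$. For a ball $B$ and $\gamma=0$, this and \eqref{eq:lift} give, by the usual compactness argument, the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\inf_{\deg P<i}\norm{u-P}_{F^{\sigma+i}_{p,r}(B)}\lesssim\norm{D^iu}_{F^\sigma_{p,r}(B)},\qquad i=1,2 .
\end{equation}

Finally, let $X$ be a Banach space, $v\in A_q(\R)$ and $\delta\in(0,1)$. By \cite[Proposition~2.3]{MV},
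\begin{equation}\label{eq:diff}
\norm{g}_{F^\delta_{q,p}(\R,v;X)}\simeq\norm{g}_{L_q(v;X)}+\norm{[g]}_{L_q(v)},
\end{equation}
where
\[
[g](t)=\Big(\int_0^\infty\big(h^{-\delta}d_hg(t)\big)^p\frac{dh}h\Big)^{1/p},\qquad
d_hg(t)=\frac1h\int_{-h}^h\norm{g(t+\tau)-g(t)}_X\,d\tau .
\]
Note that $d_hg(t)\lesssim h^\delta[g](t)$.

\section{A Localization Theorem}\label{sec:loc}

Fix a large constant $\Lambda=\Lambda(d)$ and a Whitney cover of $\dom$ by balls $B_k=B(x_k,\ell_k)$, $k\in\N$, with $\ell_k=2^{-m_k}\le1$. We require that $\Lambda B_k\subset\dom$, that $\rho\simeq\ell_k$ on $\Lambda B_k$, that the balls $\Lambda B_k$ have bounded overlap, and that the radii of two intersecting ones differ by a factor of at most $4$. Below, $R\in[2,\Lambda/2]$ stands for a constant depending only on $d$. Let $\phi_k\in C_c^\infty(2B_k)$ be a partition of unity with $|D^\alpha\phi_k|\lesssim\ell_k^{-|\alpha|}$, and let $T_kf=f(x_k+\ell_k\,\cdot\,)$. For $\sigma,\beta\in\R$, let $\K^\sigma_{r,\beta}$ be the space of all $f\in\mathcal D'(\dom)$ with
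\[
\norm{f}_{\K^\sigma_{r,\beta}}^p=\sum_k\ell_k^{d+\beta}\norm{T_kf}^p_{F^\sigma_{p,r}(B(0,2))}<\infty .
\]
These are variants of the spaces of Krylov and Lototsky \cite{Kr,Lo} and of Triebel's refined localization spaces \cite{Tr08}. The following properties are immediate from bounded overlap and the corresponding facts on $\R^d$.
\begin{enumerate}[(K1)]
\item The local norm may be replaced by $\norm{T_kf}_{F^\sigma_{p,r}(B(0,R))}$ or by $\norm{T_k(\phi_kf)}_{F^\sigma_{p,r}(\R^d)}$. If $f_k$ is supported in $RB_k$, then $\norm{\sum_kf_k}^p_{\K^\sigma_{r,\beta}}\lesssim\sum_k\ell_k^{d+\beta}\norm{T_kf_k}^p_{F^\sigma_{p,r}(\R^d)}$.
\item The space $\K^\sigma_{r,\beta}$ increases with $\beta$, it embeds into $\K^{\sigma'}_{r',\beta}$ if $\sigma>\sigma'$, and $D^\alpha$ maps it into $\K^{\sigma-|\alpha|}_{r,\beta+|\alpha|p}$.
\item $\K^m_{2,\beta}=\{f:\rho^{|\alpha|}D^\alpha f\in L_{p,\beta},\ |\alpha|\le m\}$ for $m\in\N$.
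\item $\sum_{k\le n}\phi_kf\to f$ in $\K^\sigma_{r,\beta}$, and $C_c^\infty(\dom)$ is dense.
\end{enumerate}

\begin{thm}\label{thm:loc}
Let $\gamma>-1$ and $\sigma\in\R$. Then $\K^\sigma_{r,\gamma-\sigma p}\hookrightarrow F^\sigma_{p,r,\gamma}$. If $\sigma<\frac{1+\gamma}p$, the two spaces coincide.
\end{thm}

\begin{proof}
Put $\beta=\gamma-\sigma p$. Let $f\in\K^\sigma_{r,\beta}$ and $f_k=\phi_kf$. By \eqref{eq:repr} with $m=m_k$ and \eqref{eq:split}, we have $f_k=\sum_Qb_{k,Q}a_{k,Q}$ with $b_{k,Q}\ge0$, where $Q$ runs over dyadic cubes in $RB_k$ of side length at most $\ell_k$. The rescaled unweighted case of \eqref{eq:analysis} gives
\[
\norm{(b_{k,Q})_Q}^p_{f^\sigma(1)}\lesssim\ell_k^{d-\sigma p}\norm{T_kf_k}^p_{F^\sigma_{p,r}(\R^d)}.
\]
The $a_{k,Q}$ are atoms, except that those with side length $\ell_k$ may lack vanishing moments. As $\dom$ is Lipschitz, $\R^d\setminus\overline\dom$ contains a ball of radius $\simeq\ell_k$ at distance $\lesssim\ell_k$ from $x_k$. Adding a smooth function supported in this ball, we turn each exceptional $a_{k,Q}$ into an atom (with a larger $c$) without changing it on $\dom$. So $f$ is the restriction to $\dom$ of an atomic sum with coefficients $b_Q=\sum_kb_{k,Q}$. By bounded overlap,
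\[
\norm{b}^p_{f^\sigma(w_\gamma)}\lesssim\sum_k\ell_k^\gamma\norm{(b_{k,Q})_Q}^p_{f^\sigma(1)}\lesssim\norm{f}^p_{\K^\sigma_{r,\beta}},
\]
and the embedding follows from \eqref{eq:atoms}.

Now let $\beta>-1$ and $f\in F^\sigma_{p,r}(\R^d,w_\gamma)$. Put $b_Q=\sup_{cQ}|\varphi_j*f|$ for $Q\in\Q_j$, with $c$ large, and $b_j=\sum_{Q\in\Q_j}b_Q1_Q$. We use \eqref{eq:repr} with $m=m_k$ and \eqref{eq:split}, keeping only the atoms that meet $2B_k$. Since $\Phi_m=\sum_{j\le m}\varphi_j$, the rescaled unweighted case of \eqref{eq:atoms} gives
\[
\ell_k^{d+\beta}\norm{T_kf}^p_{F^\sigma_{p,r}(B(0,2))}\lesssim
\int_{B_k}\Big(\sum_{j\le m_k}b_j\Big)^p\rho^\beta+\int_{RB_k}\Big(\sum_j(2^{j\sigma}b_j)^r\Big)^{p/r}\rho^\gamma .
\]
The sum over $k$ of the last terms is $\lesssim\norm{b}^p_{f^\sigma(w_\gamma)}$. For the first terms choose $\eps\in(0,1+\beta)$. By H\"older's inequality, $(\sum_{j\le m_k}b_j)^p\lesssim\sum_{j\le m_k}(2^j\rho)^{-\eps}b_j^p$ on $B_k$. Let $\Q_j'$ consist of the cubes $Q\in\Q_j$ that meet some $B_k$ with $m_k\ge j$. They satisfy $\dist(Q,\partial\dom)\lesssim2^{-j}$. By \eqref{eq:cube}, the sum of the first terms is bounded by a multiple of
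\[
\sum_j\sum_{Q\in\Q_j'}b_Q^p\,2^{-j\eps}\int_Q\rho^{\beta-\eps}
\lesssim\sum_j\sum_{Q\in\Q_j'}\int_{E_Q}(2^{j\sigma}b_Q)^p\rho^\gamma\lesssim\norm{b}^p_{f^\sigma(w_\gamma)},
\]
because the sets $E_Q$ have bounded overlap. We conclude with \eqref{eq:analysis}.
\end{proof}

Fix $\delta\in(0,1)$ and $\nu=2p(1-\delta)-1$. For arbitrary $s\in\R$ put
\[
\E_{s,r}=\K^s_{r,\nu},\qquad \E^2_{s,r}=\{u:D^\alpha u\in\E_{s,r},\ |\alpha|\le2\},\qquad \mathring\E_{s,r}=\K^{s+2}_{r,\nu-2p}.
\]
By (K2), $\mathring\E_{s,r}\hookrightarrow\E^2_{s,r}$. By Theorem~\ref{thm:loc} and \eqref{eq:lift},
\begin{equation}\label{eq:ident}
\E_{s,r}=F^s_{p,r,\gamma},\qquad\E^2_{s,r}=F^{s+2}_{p,r,\gamma}\qquad\text{if }\gamma=\nu+sp>-1 .
\end{equation}
By (K3), $\E_{0,2}=L_{p,\nu}$ and $\E^2_{0,2}=W^2_{p,\nu}$. In the same way, $F^k_{p,2,\gamma}=W^k_{p,\gamma}$ for all $k\in\N$ and $\gamma>-1$. By \eqref{eq:hardy}, (K3) and (K4),
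\begin{equation}\label{eq:dir}
W^2_{p,\nu,\Dir}=\mathring\E_{0,2}\qquad\text{if }\nu>p-1,\text{ that is, if }\delta<\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:reg}
There is a linear operator $\Reg$ on $\mathcal D'(\dom)$ such that, for all $(s,r)$ and $(s',r')$, the following maps are bounded:
\[
\Reg:\E_{s,r}\to\E_{s',r'},\qquad\Reg:\E^2_{s,r}\to\E^2_{s',r'},\qquad I-\Reg:\E^2_{s,r}\to\mathring\E_{s,r}.
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B(0,1))$ be even with integral one, and put $\Reg u=\sum_k\phi_k\,\big(\ell_k^{-d}\eta(\cdot/\ell_k)*u\big)$. Then $\Reg$ fixes affine functions, and for all $m$ and $\sigma$
\[
\norm{T_k\Reg u}_{C^m(B(0,2))}\lesssim\norm{T_ku}_{F^\sigma_{p,r}(B(0,7))}.
\]
This gives the first claim. For $i=1,2$ we apply it to $u-P$, with $P$ as in \eqref{eq:poincare}, and find
\begin{align*}
\norm{T_kD^i\Reg u}_{C^m(B(0,2))}&\lesssim\norm{T_kD^iu}_{F^s_{p,r}(B(0,7))},\\
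\norm{T_k(u-\Reg u)}_{F^{s+2}_{p,r}(B(0,2))}&\lesssim\ell_k^2\norm{T_kD^2u}_{F^s_{p,r}(B(0,7))}.
\end{align*}
Summing over $k$ gives the other two claims.
\end{proof}

For $u\in\E^2_{s,r}$ we define $\tr u$ to be the trace of $\Reg u\in W^2_{p,\nu}\subset W^1_1(\dom)$. If $u\in W^2_{p,\nu}$, then $u-\Reg u$ is a limit of test functions by (K4), so this is the ordinary trace. In the situation of \eqref{eq:ident}, $\tr$ is therefore the unique continuous extension of the restriction map from the dense subspace $C^\infty(\overline\dom)$. We denote its kernel by $\E^2_{s,r,\Dir}$. This kernel contains $\mathring\E_{s,r}$, so it is dense in $\E_{s,r}$.

\section{A Trace Theorem}\label{sec:trace}

We call $\dom$ \emph{$\delta$-admissible} if $\delta<\frac12$, or if $\dom$ is a $C^{1,\kappa}$-domain with $2\delta-1<\kappa\le1$. The space $B^{2\delta}_{p,p}(\partial\dom)$ is defined as usual by finitely many graph charts and a partition of unity. The following theorem extends the second order trace theorems of \cite{Li18,DR,KKW}.

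\begin{thm}\label{thm:trace}
Assume \eqref{eq:par}, let $v\in A_q(\R)$ and let $\dom$ be $\delta$-admissible. Then $\tr:\M(\R)\to\B(\R)$ is bounded and has a bounded causal right inverse $\ext$.
\end{thm}

\begin{proof}
By \eqref{eq:ident} and Lemma~\ref{lem:reg}, $\Reg$ maps the spaces $\M(\R)$ with a common value of $\delta$ into each other, and it preserves traces. So we may assume that $(s,r)=(0,2)$.

\emph{Reduction to the half-space.} Put $\kappa=0$ if $\delta<\frac12$. After multiplying by cut-off functions we may assume that $\dom=\{x_d>h(x')\}$ and that all functions have bounded support in $x$. As in \cite{LLRV,DR} we use the Dahlberg-Kenig-Stein map
\[
\Psi(y',y_d)=\Big(y',\,Cy_d+\int\eta(z)h(y'-y_dz)\,dz\Big),
\]
where $\eta\in C_c^\infty(\R^{d-1})$ is even with integral one and $C$ is large. It is a bi-Lipschitz diffeomorphism of $\R^d_+$ onto $\dom$ with $\rho\circ\Psi\simeq y_d$ and $|D^2\Psi|\lesssim y_d^{\kappa-1}$, and the inverse satisfies the corresponding bound. The condition $2\delta<1+\kappa$ means that $\nu+(\kappa-1)p>-1$. Hence \eqref{eq:hardy} gives $\norm{\rho^{\kappa-1}Du}_{L_{p,\nu}}\lesssim\norm{u}_{W^2_{p,\nu}}$, and composition with $\Psi$ preserves $L_{p,\nu}$ and $W^2_{p,\nu}$. It remains to treat $\R^d_+$.

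Let $X=L_p(\R^{d-1})$ and $Y=W^2_p(\R^{d-1})$, so that $B^{2\delta}_{p,p}(\R^{d-1})=(X,Y)_{\delta,p}$. Put $K_n(t)=K(4^{-n},g(t);X,Y)$, where $K$ is the $K$-functional. By \eqref{eq:diff},
\begin{equation}\label{eq:Bnorm}
\norm{g}_{\B}\simeq\big\|\big(4^{n\delta}(K_n+d_{4^{-n}}g)\big)_{n\in\N}\big\|_{L_q(v;\ell_p)}.
\end{equation}
We will use that $2^{-n(1+\nu)/p}=4^{-n(1-\delta)}$.

\emph{Boundedness.} Let $g=\tr u$. Choose $\omega\in C_c^\infty(1,2)$ with $\int\omega=1$ and $\int z\,\omega(z)\,dz=0$. Put $u_n(t)=\int\omega(z)u(t,\cdot\,,2^{-n}z)\,dz$. Then $u_n(t)\to g(t)$ in $X$ for almost all $t$. Let $a_n(t)$ be the sum of the norms of $u'(t)$ in $L_{p,\nu}$ and of $u(t)$ in $W^2_{p,\nu}$, taken over the layer $2^{-n-1}<y_d<2^{-n+1}$. Since $u_n-u_{n+1}$ vanishes when $u$ is affine in $y_d$, Taylor's formula and H\"older's inequality give
\[
\norm{u_n-u_{n+1}}_X+4^{-n}\big(\norm{u_n'}_X+\norm{u_n}_Y\big)\lesssim4^{-n\delta}a_n .
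\]
With $\tilde a_n=\sum_{j\ge n}4^{-(j-n)\delta}a_j$ we get $\norm{g-u_n}_X\lesssim4^{-n\delta}\tilde a_n$. Writing $g=(g-u_n)+u_n$, we conclude that $K_n+d_{4^{-n}}g\lesssim4^{-n\delta}M\tilde a_n$. As $\norm{(\tilde a_n)}_{L_q(v;\ell_p)}\lesssim\norm{u}_\M$, the maximal inequality and \eqref{eq:Bnorm} give $\norm{g}_\B\lesssim\norm{u}_\M$.

\emph{Extension.} Let $g\in\B$ and let $\chi\in C_c^\infty(0,1)$ have integral one. Let $g_n$ be the convolution of $g$ with $4^n\chi(4^nt)\,2^{n(d-1)}\eta(2^ny')$. Put $c_n=4^{n\delta}(MK_n+d_{4^{-n}}g)$. Then $\norm{(c_n)}_{L_q(v;\ell_p)}\lesssim\norm{g}_\B$ and, since $\eta$ is even,
\[
\norm{g_n-g}_X+4^{-n}\big(\norm{g_n'}_X+\norm{g_n}_Y\big)\lesssim4^{-n\delta}c_n .
\]
Take a smooth $\zeta$ supported in $[\frac12,2]$ with $\sum_{n\in\N}\zeta(2^nz)=1$ on $(0,1]$, and define $\ext g=u=\sum_{n\in\N}\zeta(2^ny_d)g_n$. This operator is causal. For $2^{-n-1}<y_d\le2^{-n}$ we have $u=g_n+\zeta(2^{n+1}y_d)(g_{n+1}-g_n)$. On this layer the $X$-norms of $u'$ and of $D^\alpha u$, $|\alpha|\le2$, are therefore $\lesssim4^{n(1-\delta)}(c_n+c_{n+1})$. For the mixed derivatives we use $\norm{D_{y'}\,\cdot\,}_X^2\lesssim\norm{\cdot}_X\norm{\cdot}_Y$. For $y_d>1$ we have $u=\zeta(y_d)g_0$, and these norms are $\lesssim c_0$. Integration against $y_d^\nu$ gives $\norm{u}_\M\lesssim\norm{g}_\B$. Finally, $\tr u=g$ because $g_n(t)\to g(t)$ in $X$ for almost all $t$.
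\end{proof}

Now let $J=(0,T)$ and $v=v_\mu$. By even reflection at the endpoints of $J$, a cut-off and \eqref{eq:diff}, the spaces $\M(J)$ and $\B(J)$ are the restrictions of $\M(\R)$ and $\B(\R)$. Part (ii) of the next lemma is essentially known, cf.\ \cite{MV,LV}. Integral compatibility conditions in critical cases go back to Grisvard \cite{Gr}.

\begin{lemma}\label{lem:zero}
\begin{enumerate}[(i)]
\item ${}_0\B(J)$ is the space of restrictions of those $g\in\B(\R)$ that vanish for $t<0$.
\item If $\delta<\frac{1+\mu}q$, then ${}_0\B(J)=\B(J)$. If $\delta>\frac{1+\mu}q$, then $g\mapsto g(0):=\lim_{t\downarrow0}\frac1t\int_t^{2t}g$ is bounded from $\B(J)$ to $L_p(\partial\dom)$, with kernel ${}_0\B(J)$.
\end{enumerate}
All identifications hold with equivalent norms.
\end{lemma}

\begin{proof}
Let $g\in\B(\R)$ and $X=L_p(\partial\dom)$.

(i) If $g$ vanishes for $t<0$, then $\norm{g(t)}\le2d_{2t}g(t)\lesssim t^\delta[g](t)$ for $t>0$. Conversely, suppose that $k(t)=1_{\R_+}(t)\,|t|^{-\delta}\norm{g(t)}$ belongs to $L_q(v_\mu)$, and let $\tilde g=1_{\R_+}g$. For $h<|t|$ we have $d_h\tilde g(t)\le d_hg(t)$. For $h\ge|t|$ we have $d_h\tilde g(t)\lesssim\norm{\tilde g(t)}+h^{\delta-1}\int_0^{2h}k$. By Minkowski's inequality,
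\[
[\tilde g](t)\lesssim[g](t)+k(t)+\int_0^\infty\frac{k(\tau)}{|t|+\tau}\,d\tau .
\]
The last operator is bounded on $L_q(v_\mu)$ since $-1<\mu<q-1$. So $\tilde g\in\B(\R)$.

(ii) Put $\beta=\delta-\frac{1+\mu}q$, $\bar g(t)=\frac1t\int_t^{2t}g$ and $H(t)=\bar g(2t)-\bar g(t)$. Let $\norm{\cdot}_*$ be the norm of $L_q(\R_+,t^{\mu-\delta q};X)$. We have
\begin{equation}\label{eq:avg}
\norm{g(t)-\bar g(t')}\lesssim d_{4t}g(t)\lesssim t^\delta[g](t),\qquad t/2\le t'\le2t .
\end{equation}
Thus $\norm{g-\bar g}_*+\norm{H}_*\lesssim\norm{g}_\B$. Moreover, $\norm{H(2^j\cdot)}_*=2^{j\beta}\norm{H}_*$. If $\beta<0$, we use $\bar g(t)\to0$ as $t\to\infty$ to write $\bar g=-\sum_{j\ge0}H(2^j\cdot)$. This gives $\norm{g}_*\lesssim\norm{g}_\B$. If $\beta>0$, averaging \eqref{eq:avg} shows that the oscillation of $\bar g$ on $[t,2t]$ is $\lesssim t^\beta\norm{g}_\B$. So $g(0)$ exists and depends boundedly on $g$. From $\bar g-g(0)=\sum_{j<0}H(2^j\cdot)$ we get $\norm{g-g(0)}_*\lesssim\norm{g}_\B$. It remains to note that $t^{\mu-\delta q}$ is not integrable near $0$.
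\end{proof}

\section{The Dirichlet Laplacian}\label{sec:lap}

In this section $\delta\in(0,1)$ is arbitrary and $\nu=2p(1-\delta)-1$. Put
\[
\D_{s,r}=L_p(\R_+;\E_{s,r}),\qquad\X_{s,r}={}_0W^1_p(\R_+;\E_{s,r})\cap L_p(\R_+;\E^2_{s,r,\Dir}).
\]
Let $\mathring\X_{s,r}\subset\X_{s,r}$ be defined in the same way with $\mathring\E_{s,r}$ in place of $\E^2_{s,r,\Dir}$. Functions on $\R_+$ are extended by zero to $\R$.

\begin{thm}\label{thm:lap}
The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{H} holds.
\item $\partial_t-\Delta:\X_{s,r}\to\D_{s,r}$ is bijective for all $(s,r)$.
\item For some $q$, $J=(0,T)$ and $(s,r)$ with $\nu+sp>-1$, the operator $\partial_t-\Delta$ maps ${}_0W^1_q(J;\E_{s,r})\cap L_q(J;\E^2_{s,r,\Dir})$ bijectively onto $L_q(J;\E_{s,r})$.
\end{enumerate}
\end{thm}

We need three lemmas. The first two are stated for $L=\partial_t-\Delta$. They also hold for $L=-\Delta$, with the same proofs, if the time variable is omitted. In that case $\D_{s,r}$, $\X_{s,r}$ and $\mathring\X_{s,r}$ stand for $\E_{s,r}$, $\E^2_{s,r,\Dir}$ and $\mathring\E_{s,r}$.

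\begin{lemma}\label{lem:int}
Let $f\in\D_{s,r}$.
\begin{enumerate}[(i)]
\item If $u\in L_p(\R_+;\K^\sigma_{r',\nu-2p})$ for some $(\sigma,r')$ and $Lu=f$ on $\R\times\dom$, then $u\in\mathring\X_{s,r}$ and
$\norm{u}_{\mathring\X_{s,r}}\lesssim\norm{f}_{\D_{s,r}}+\norm{u}_{L_p(\K^\sigma_{r',\nu-2p})}$.
\item There is $u\in\mathring\X_{s,r}$ with $f-Lu\in\D_{s+1,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal S'(\R\times\R^d)$ the operator $1+L$ has a causal inverse. For all $\tau\in\R$,
\begin{equation}\label{eq:whole}
(1+L)^{-1}:L_p(\R;F^\tau_{p,r}(\R^d))\longrightarrow W^1_p(\R;F^\tau_{p,r}(\R^d))\cap L_p(\R;F^{\tau+2}_{p,r}(\R^d)).
\end{equation}
Indeed, $4^nS_n(1+L)^{-1}h=k_n*S_nh$ with kernels satisfying
\[
|k_n(t,x)|\lesssim4^ne^{-c4^n|t|}\,2^{nd}(1+2^n|x|)^{-d-1}.
\]
Convolution with $|k_n|$ and its adjoint are dominated by $M_tM_x$. So $(h_n)\mapsto(k_n*h_n)$ is bounded on $L_p(\R^{1+d};\ell_r)$, by the Fefferman-Stein inequality if $r>1$ and by duality if $r=1$. The time derivative is then estimated from the equation.

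Let $\tilde T_ku(t,x)=u(\ell_k^2t,x_k+\ell_kx)$.

(i) We have $(1+L)\tilde T_k(\phi_ku)=\ell_k^2\tilde T_k(\phi_kf)+P_k\tilde T_ku$. Here $P_k$ is a first order operator in $x$ whose coefficients are supported in $B(0,2)$ and uniformly smooth. Apply \eqref{eq:whole}, take $p$-th powers, multiply by $\ell_k^{d+\nu-2p}$ and sum over $k$. The change of time scale gives the same factor in each term. For $\tau\le s$ we obtain
\[
\norm{u}_{\mathring\X_{\tau,r}}\lesssim\norm{f}_{\D_{s,r}}+\norm{u}_{L_p(\K^{\tau+1}_{r,\nu-2p})}
\]
whenever the right-hand side is finite. Start with $\tau=s-n<\sigma-1$, $n\in\N$, and iterate.

(ii) Let $\zeta\in C_c^\infty(B(0,3))$ equal one on $B(0,2)$. Put $u_k=(1+L)^{-1}\ell_k^2\tilde T_k(\phi_kf)$ and $u=\sum_k\tilde T_k^{-1}(\zeta u_k)$. Then
\[
f-Lu=\sum_k\ell_k^{-2}\tilde T_k^{-1}\big(\zeta u_k+2\nabla\zeta\cdot\nabla u_k+u_k\Delta\zeta\big),
\]
and the claim follows from \eqref{eq:whole} and (K1).
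\end{proof}

\begin{lemma}\label{lem:transfer}
If $L:\X_{s,r}\to\D_{s,r}$ is bijective for one pair $(s,r)$, then it is bijective for all pairs.
\end{lemma}

\begin{proof}
We first claim that, for any two pairs,
\begin{equation}\label{eq:regularity}
u\in\X_{s',r'},\quad Lu\in\D_{s,r}\qquad\Longrightarrow\qquad u\in\X_{s,r}.
\end{equation}
By Lemma~\ref{lem:reg}, $\Reg u\in\X_{s,r}$ and $u-\Reg u\in L_p(\R_+;\mathring\E_{s',r'})$. As $L(u-\Reg u)\in\D_{s,r}$, Lemma~\ref{lem:int}(i) gives $u-\Reg u\in\X_{s,r}$. This proves \eqref{eq:regularity}, and so the kernel of $L$ does not depend on the pair.

Suppose that $L$ is surjective for $(s',r')$, and let $f\in\D_{s,r}$. Applying Lemma~\ref{lem:int}(ii) finitely many times, we find $u_1\in\X_{s,r}$ with $f-Lu_1\in\D_{s',r'}\cap\D_{s,r}$. Solve $Lu_2=f-Lu_1$ in $\X_{s',r'}$. By \eqref{eq:regularity}, $u_2\in\X_{s,r}$.
\end{proof}

Let $\Delta_D$ be the Dirichlet Laplacian on $L_2(\dom)$ and $G=(-\Delta_D)^{-1}$. Both $G$ and $e^{t\Delta_D}$ have nonnegative symmetric kernels. Below, $h$ ranges over the bounded functions with compact support in $\dom$. Put $\nu_*=2p-2$, and note that $\nu_*>p-1$. The proof of (i) in the next lemma follows Kim \cite{Kim}.

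\begin{lemma}\label{lem:ell}
\begin{enumerate}[(i)]
\item Condition \eqref{H} holds for $\nu=\nu_*$.
\item Condition \eqref{H} is equivalent to $\norm{Gh}_{W^2_{p,\nu}}\lesssim\norm{h}_{L_{p,\nu}}$. If $\nu>p-1$, it is also equivalent to
\begin{equation}\label{eq:Z}
\norm{Gh}_{L_{p,\nu-2p}}\lesssim\norm{h}_{L_{p,\nu}}.
\end{equation}
\item If $\Delta:\E^2_{s,r,\Dir}\to\E_{s,r}$ is Fredholm of index zero for some $(s,r)$, then \eqref{H} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\nu>p-1$ and that \eqref{eq:Z} holds. By Lemma~\ref{lem:int}(i) and \eqref{eq:dir}, $G$ extends to a bounded right inverse $L_{p,\nu}\to W^2_{p,\nu,\Dir}$ of $-\Delta$. It is a left inverse on $C_c^\infty(\dom)$, which is dense by \eqref{eq:dir} and (K4). So \eqref{H} holds.

(i) We check \eqref{eq:Z}. We may assume $h\ge0$, so that $u=Gh\in H^1_0(\dom)$ is bounded and nonnegative. Test the equation with $(u+\eps)^{p-1}-\eps^{p-1}$, apply Hardy's inequality in $H^1_0(\dom)$ to $(u+\eps)^{p/2}-\eps^{p/2}$, and let $\eps\downarrow0$. This gives
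\[
\int u^p\rho^{-2}\lesssim\int hu^{p-1}\le\norm{h}_{L_{p,2p-2}}\Big(\int u^p\rho^{-2}\Big)^{1/p'},
\]
where the middle term is finite. This is \eqref{eq:Z} for $\nu_*$.

(ii) The spaces for $\nu$ and $\nu_*$ are nested. Under \eqref{H}, $\Delta$ is injective on the larger one, so the solution of $-\Delta u=h$ in $W^2_{p,\nu,\Dir}$ is $Gh$. This gives the first estimate. Conversely, assume this estimate. If $\nu>p-1$, it implies \eqref{eq:Z} by \eqref{eq:dir}, and hence \eqref{H}. If $\nu\le p-1$, it gives surjectivity by density, and injectivity is inherited from $\nu_*$.

(iii) By (i) and Lemma~\ref{lem:transfer}, $\Delta$ is bijective for the parameters $(s,r,\nu_*)$. The spaces increase with $\nu$. So $\Delta$ is injective if $\nu\le\nu_*$, and it has dense range if $\nu\ge\nu_*$. In both cases the Fredholm assumption makes it bijective. Now apply Lemma~\ref{lem:transfer} again.
\end{proof}

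\begin{proof}[Proof of Theorem~\ref{thm:lap}]
The implication (b)$\Rightarrow$(c) is trivial. Under (c), $\lambda-\Delta$ is bijective for some $\lambda$ by Proposition~\ref{prop:abstract}(i). The embedding $\E^2_{s,r}\hookrightarrow\E_{s,r}$ is compact by \eqref{eq:ident}, so Lemma~\ref{lem:ell}(iii) gives (a).

Assume (a). By Lemma~\ref{lem:transfer} it suffices to prove (b) for $(s,r)=(0,2)$. For $f\in C_c^\infty(\R\times\dom)$ put $\mathcal Uf(t)=\int_0^\infty e^{\tau\Delta_D}f(t-\tau)\,d\tau$.

\emph{The case $\nu>p-1$.} Let $f\in C_c^\infty(\R_+\times\dom)$ and $h(y)=\norm{f(\cdot\,,y)}_{L_p(\R)}$. Let $p_\tau(x,y)\ge0$ be the heat kernel. Minkowski's inequality in the time variable gives
\[
\norm{\mathcal Uf(\cdot\,,x)}_{L_p(\R)}\le\int_0^\infty\!\!\int_\dom p_\tau(x,y)h(y)\,dy\,d\tau=Gh(x).
\]
By \eqref{eq:Z} and Fubini's theorem, $\norm{\mathcal Uf}_{L_p(L_{p,\nu-2p})}\lesssim\norm{f}_{\D_{0,2}}$. By Lemma~\ref{lem:int}(i), $\mathcal U$ extends to a bounded right inverse $\D_{0,2}\to\X_{0,2}$ of $L$. It is a left inverse on $C_c^\infty(\R_+\times\dom)$. This space is dense in $\X_{0,2}=\mathring\X_{0,2}$, by (K4) followed by translation, mollification and truncation. Hence $L$ is bijective.

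\emph{The case $\nu\le p-1$.} By Lemma~\ref{lem:ell}(i), the first case applies to $\nu_*$ for every exponent. By translation invariance, $\partial_t\mathcal U$ is thus bounded on $L_p(\R;L_{p,2p-2})$ and on $L_{p'}(\R;L_{p',2p'-2})$. Up to time reflection it equals its own transpose, so it is also bounded on the dual $L_p(\R;L_{p,-2})$ of the latter space. As $-2<\nu<2p-2$, interpolation with change of measure shows that it is bounded on $L_p(\R;L_{p,\nu})$.

Let $f\in C_c^\infty(\R_+\times\dom)$ and $u=\mathcal Uf$. For almost all $t$ we have $u(t)\in W^2_{p,\nu_*,\Dir}$ and $-\Delta u(t)=f(t)-u'(t)\in L_{p,\nu}$. By \eqref{H} and the injectivity of $\Delta$ for $\nu_*$, it follows that $u(t)\in W^2_{p,\nu,\Dir}$, with norm $\lesssim\norm{f(t)-u'(t)}_{L_{p,\nu}}$. So $\norm{u}_{\X_{0,2}}\lesssim\norm{f}_{\D_{0,2}}$, and $L$ is surjective by density. Injectivity is inherited from $\nu_*$.
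\end{proof}

\begin{prop}\label{prop:H}
Condition \eqref{H} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\delta<\frac12$ and \eqref{eq:range} holds;
\item $\delta<\frac12$ and $\dom$ is convex;
\item $\dom$ is a $C^{1,\kappa}$-domain, $\kappa\in[0,1]$, and $2\delta<1+\kappa$.
\end{enumerate}
If $\delta<\frac12$ and \eqref{eq:range} fails, then \eqref{H} fails on some bounded Lipschitz domain in $\R^d$.
\end{prop}

\begin{proof}
(i) By \cite[Theorems~1.1 and~1.3]{JK} there is $\eps>0$, depending on the Lipschitz character of $\dom$, such that $\Delta$ maps $\{u\in H^\alpha_p(\dom):\tr u=0\}$ bijectively onto $H^{\alpha-2}_p(\dom)$ whenever $\frac1p<\alpha<1+\frac1p$ and
\[
\tfrac3p-1-\eps<\alpha<\tfrac3p+\eps\quad(d\ge3),\qquad\big|\alpha-\tfrac2p\big|<\tfrac12+\eps\quad(d=2).
\]
By \eqref{eq:range} we can take $\alpha=2\delta+\frac1p$. By \eqref{eq:ident} with $\gamma=0$, the two spaces are $\E^2_{\alpha-2,2,\Dir}$ and $\E_{\alpha-2,2}$. So \eqref{H} follows from Lemma~\ref{lem:transfer}.

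(ii) This case is contained in \cite{Seo}, but it also follows quickly from Schur's test. As $\rho$ is concave, $-\Delta\rho^a\ge a(1-a)\rho^{a-2}$ for $a\in(0,1)$. The maximum principle gives $G\rho^{a-2}\lesssim\rho^a$. Choose $a,b\in(0,1)$ with $\nu=2p-2+b-a(p-1)$. By H\"older's inequality, $|Gh|^p\lesssim\rho^{a(p-1)}G(|h|^p\rho^{(2-a)(p-1)})$. Hence
\[
\int|Gh|^p\rho^{\nu-2p}\lesssim\int|h|^p\rho^{(2-a)(p-1)}\,G\rho^{b-2}\lesssim\int|h|^p\rho^\nu ,
\]
which is \eqref{eq:Z}.

(iii) For $\nu\ne p-1$, the operator $-\Delta$ on $L_{p,\nu}$ with domain $W^2_{p,\nu,\Dir}$ is sectorial by \cite[Theorem~1.1]{LLRV}. So $1-\Delta$ is bijective, and Lemma~\ref{lem:ell}(iii) applies. If $\nu=p-1$, then $\kappa>0$, and we interpolate the first estimate of Lemma~\ref{lem:ell}(ii) between $\nu-\eps$ and $\nu+\eps$.

For the last claim let $m=\min\{d,3\}$. Let $\Gamma\subset\R^m$ be the complement of a closed circular cone, and let $U$ be a positive harmonic function on $\Gamma$ that vanishes on $\partial\Gamma$. It is homogeneous of some degree $\beta>0$. As the aperture of the removed cone tends to zero, $\beta\to\frac12$ if $m=2$, and $\beta\to0$ if $m=3$. Let $\dom$ agree with $\Gamma\times\R^{d-m}$ near the origin, and let $0\le h\not\equiv0$. By the boundary Harnack principle, $Gh\simeq U$ near the origin. Integrating over a subcone of $\Gamma$, we see that \eqref{eq:Z} forces $\beta p+\nu-2p+m>0$, that is, $2\delta<\beta+\frac{m-1}p$. This gives the upper bounds for $\delta$ in \eqref{eq:range}. By duality, \eqref{eq:Z} holds for $(p,\delta)$ if and only if it holds for $(p',\frac12-\delta)$. This gives the lower bounds.
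\end{proof}

\section{$L_{q,\mu}$-$F^s_{p,r,\gamma}$-maximal Regularity}\label{sec:mr}

\subsection{Assumptions on the Differential Operator}
Assume \eqref{eq:par} and \eqref{eq:delta}. We consider
\[
\A=\A^\#+\A_{\mathrm{low}},\qquad\A^\#=-\sum_{i,j}a_{ij}\partial_i\partial_j,
\]
and we write $\A_z=-\sum_{i,j}a_{ij}(z)\partial_i\partial_j$. The assumptions are as follows.
\begin{itemize}
\item[(E)] The matrix $(a_{ij})$ is real, symmetric, positive definite and continuous on $\overline\dom$.
\item[(S)] There are $\theta>|s|$ and $\vartheta\in(0,1)$ such that $\sup_k\norm{T_ka_{ij}}_{C^\theta(B(0,3))}<\infty$ and $\A_{\mathrm{low}}\in\mathcal L(F^{s+2\vartheta}_{p,r,\gamma},F^s_{p,r,\gamma})$.
\item[(H$_\A$)] $\A_z:W^2_{p,\nu,\Dir}\to L_{p,\nu}$ is bijective for each $z\in\overline\dom$.
\end{itemize}

\begin{remark}\label{rem:H}
A linear change of variables turns $\A_z$ into $-\Delta$. It preserves the function spaces and the classes of Lipschitz, convex and $C^{1,\kappa}$-domains. So Theorem~\ref{thm:lap} applies to $\A_z$, and \emph{(H$_\A$) follows from (E) in each of the three cases of Proposition~\ref{prop:H}}.

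The condition on $a_{ij}$ in (S) holds if $a_{ij}\in C^\theta(\overline\dom)$, but it allows the H\"older norms to blow up at the boundary. It is weaker than the condition in \cite{Li18}, where the required smoothness exceeds a number $\sigma_{s,p,\gamma}\ge|s|$ (see \cite{HL} for its value).
\end{remark}

\subsection{The Maximal Regularity Problem}

\begin{thm}\label{thm:line}
Assume \eqref{eq:par}, \textup{(E)}, \textup{(S)} and \textup{(H$_\A$)}, and let $\dom$ be $\delta$-admissible. There is $\lambda_0\ge0$ such that, for all $\lambda\ge\lambda_0$ and $v\in A_q(\R)$,
\[
\M(\R)\longrightarrow L_q(\R,v;F^s_{p,r,\gamma})\oplus\B(\R),\qquad u\mapsto(u'+(\lambda+\A)u,\tr u),
\]
is an isomorphism. If $\A=\A^\#$ has constant coefficients, we can take $\lambda_0=0$.
\end{thm}

To pass to variable coefficients we need a multiplier estimate.

\begin{lemma}\label{lem:mult}
Let $\eps>0$ and $|s|+\eps<\theta$. If $b\in C(\overline\dom)$ and $\sup_k\norm{T_kb}_{C^\theta(B(0,3))}<\infty$, then
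\[
\norm{bf}_{F^s_{p,r,\gamma}}\le C\norm{b}_\infty\norm{f}_{F^s_{p,r,\gamma}}+C_b\norm{f}_{F^{s-\eps}_{p,r,\gamma}},
\]
where $C$ does not depend on $b$.
\end{lemma}

\begin{proof}
Choose $\theta'\in(|s|+\eps,\theta)$. On $\R^d$ we have
\[
\norm{bf}_{F^s_{p,r}}\lesssim\norm{b}_\infty\norm{f}_{F^s_{p,r}}+\norm{b}_{C^{\theta'}}\norm{f}_{F^{s-\eps}_{p,r}}.
\]
This follows from the paraproduct decomposition \cite[Section~4.4]{RS}. The part in which $b$ has the low frequencies is bounded by the first term. The other two parts are bounded in $B^{\sigma}_{p,\infty}$, for some $\sigma>s$, by the second term.

Apply this to $T_k(\phi_kf)$ and $\zeta T_kb$, where $\zeta\in C_c^\infty(B(0,3))$ equals one on $B(0,2)$. Since $\ell_k\to0$ and $b$ is uniformly continuous, $\zeta T_k(b-b(x_k))\to0$ uniformly, and hence in $C^{\theta'}$ by interpolation. So $\norm{\zeta T_kb}_{C^{\theta'}}\lesssim\norm{b}_\infty$ for all but finitely many $k$. For the remaining $k$ we use $\norm{T_k(\phi_kf)}_{F^{s-\eps}_{p,r}}\le C_k\norm{f}_{F^{s-\eps}_{p,r,\gamma}}$. Summing over $k$ and using Theorem~\ref{thm:loc} gives the result.
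\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We first show that
\begin{equation}\label{eq:goal}
L_\lambda:=\partial_t+\lambda+\A:\X_{s,r}\longrightarrow\D_{s,r}\quad\text{is bijective for some }\lambda=\lambda_0\ge0 .
\end{equation}
If $\A=\A^\#$ has constant coefficients, this holds with $\lambda_0=0$ by Theorem~\ref{thm:lap}. In general we freeze the coefficients. Fix $\eps$ as in Lemma~\ref{lem:mult}, and enlarge $\vartheta$ so that $2\vartheta\ge\max\{1,2-\eps\}$. For $\lambda\ge1$ put $\norm{u}_\lambda=\norm{u}_{\X_{s,r}}+\lambda\norm{u}_{\D_{s,r}}$. By \eqref{eq:interp},
\begin{equation}\label{eq:low}
\norm{u}_{L_p(F^{s+2\vartheta}_{p,r,\gamma})}\lesssim\lambda^{\vartheta-1}\norm{u}_\lambda .
\end{equation}
Let $z\in\overline\dom$. By Theorem~\ref{thm:lap} and Proposition~\ref{prop:abstract}, $\partial_t+\lambda+\A_z$ has an inverse $\D_{s,r}\to(\X_{s,r},\norm{\cdot}_\lambda)$ of norm at most $C_z$, uniformly in $\lambda\ge1$. Let $\zeta_z:\R^d\to[0,1]$ be smooth, equal to one near $z$, and supported in a small ball around $z$. By Lemma~\ref{lem:mult} and \eqref{eq:low}, the operator $\zeta_z(\A^\#-\A_z)$ from $(\X_{s,r},\norm{\cdot}_\lambda)$ to $\D_{s,r}$ has norm at most $1/(2C_z)$, provided that first the ball is chosen small and then $\lambda$ large. So $\partial_t+\lambda+\A_z+\zeta_z(\A^\#-\A_z)$ has an inverse $\mathcal T_z$ of norm at most $2C_z$.

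By compactness there are finitely many points $z_j$ and smooth functions $\chi_j$ such that $\sum_j\chi_j^2=1$ on $\overline\dom$ and $\zeta_{z_j}=1$ near the support of $\chi_j$. For $\mathcal T=\sum_j\chi_j\mathcal T_{z_j}\chi_j$ we compute
\begin{align*}
L_\lambda\mathcal T&=I+\sum_j\big([\A^\#,\chi_j]+\A_{\mathrm{low}}\chi_j\big)\mathcal T_{z_j}\chi_j,\\
\mathcal TL_\lambda&=I+\sum_j\chi_j\mathcal T_{z_j}\big(\chi_j\A_{\mathrm{low}}-[\A^\#,\chi_j]\big).
\end{align*}
The operators in parentheses are bounded from $F^{s+2\vartheta}_{p,r,\gamma}$ to $F^s_{p,r,\gamma}$. By \eqref{eq:low}, the two sums have norm $O(\lambda^{\vartheta-1})$ on $\D_{s,r}$ and on $(\X_{s,r},\norm{\cdot}_\lambda)$, respectively. So $L_\lambda$ has a right and a left inverse for large $\lambda$. This proves \eqref{eq:goal}.

By \eqref{eq:goal} and Proposition~\ref{prop:abstract}(ii), for $\lambda\ge\lambda_0$ the operator $L_\lambda$ is an isomorphism from $\{u\in\M(\R):\tr u=0\}$ onto $L_q(\R,v;F^s_{p,r,\gamma})$. Let $\mathcal U_\lambda$ be its causal inverse. The map in the theorem is then injective. It is bounded by Theorem~\ref{thm:trace}, and its inverse is
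\begin{equation}\label{eq:sol}
(f,g)\mapsto\ext g+\mathcal U_\lambda(f-L_\lambda\ext g).\qedhere
\end{equation}
\end{proof}

We turn to the initial value problem on $J=(0,T)$, with $v=v_\mu$. By the trace method of real interpolation \cite[Section~1.8]{Tr78} and \eqref{eq:interp}, the map $u\mapsto u(0)$ is a bounded surjection from $\M(J)$ onto
\[
\I=B^{s+2-2\frac{1+\mu}q}_{p,q,\gamma}.
\]
By Theorem~\ref{thm:trace} and Lemma~\ref{lem:zero}(i), $\tr$ maps ${}_0\M(J)$ boundedly into ${}_0\B(J)$. Let $\I\B(J)$ be the space of all $(g,u_0)\in\B(J)\times\I$ such that
\begin{equation}\label{eq:comp}
t^{-\delta}(g-\tr U)\in L_q(J,v_\mu;L_p(\partial\dom))
\end{equation}
for one, and hence for every, $U\in\M(J)$ with $U(0)=u_0$. Its norm is the infimum of $\norm{U}_{\M(J)}+\norm{g-\tr U}_{{}_0\B(J)}$ over all such $U$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:par}, \textup{(E)}, \textup{(S)} and \textup{(H$_\A$)}, and let $\dom$ be $\delta$-admissible. Let $J=(0,T)$. If $T=\infty$, let $\lambda\ge\lambda_0$ with $\lambda_0$ as in Theorem~\ref{thm:line}. If $T<\infty$, let $\lambda\in\R$ be arbitrary. Then
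\[
\M(J)\longrightarrow L_q(J,v_\mu;F^s_{p,r,\gamma})\oplus\I\B(J),\qquad u\mapsto(u'+(\lambda+\A)u,\tr u,u(0)),
\]
is an isomorphism. Moreover, with norm equivalent to that of $\B(J)\oplus\I$,
\[
\I\B(J)=\begin{cases}\B(J)\oplus\I,&\delta<\frac{1+\mu}q,\\[2pt]
\{(g,u_0)\in\B(J)\oplus\I:g(0)=\tr u_0\},&\delta>\frac{1+\mu}q.\end{cases}
\]
\end{thm}

\begin{proof}
Boundedness follows by taking $U=u$ in the norm of $\I\B(J)$. Injectivity holds because $-\A$ with domain $\E^2_{s,r,\Dir}$ generates a semigroup.

For surjectivity we subtract $U$ from the unknown. This reduces the problem to $u_0=0$ and $g\in{}_0\B(J)$. If $T<\infty$, multiplication by an exponential in time reduces it further to $\lambda\ge\lambda_0$. Extend $f$ by zero, and extend $g$ by Lemma~\ref{lem:zero}(i) to an element of $\B(\R)$ that vanishes for $t<0$. The operator \eqref{eq:sol} is causal. So it gives a solution in ${}_0\M(J)$, with the required estimate.

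The description of $\I\B(J)$ follows from Lemma~\ref{lem:zero}(ii), once we know that $(\tr U)(0)=\tr(U(0))$ for $\delta>\frac{1+\mu}q$. In this case $\I\hookrightarrow F^\sigma_{p,r,\gamma}$ for some $\sigma\in(\frac{1+\gamma}p,\frac{1+\gamma}p+2)$, so both sides depend continuously on $U\in\M(J)$. They agree on $W^1_q(J,v_\mu;F^{s+2}_{p,r,\gamma})$, which is dense by mollification in time.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:intro1} and \ref{thm:intro2}]
In Theorem~\ref{thm:intro1}, the implication (a)$\Rightarrow$(b) is Theorem~\ref{thm:main} with $\A=-\Delta$, $\lambda=0$ and $u_0=0$, and (b)$\Rightarrow$(c) is trivial. Taking $g=0$ in (c) gives Theorem~\ref{thm:lap}(c), and hence (a). Theorem~\ref{thm:intro2} follows from Theorems \ref{thm:intro1} and \ref{thm:main} and Proposition~\ref{prop:H}.
\end{proof}

\subsection{Smoothing}
As observed in \cite{Li18} for smooth domains, the fact that $\B(J)$ depends on $(s,r,\gamma)$ only through $\delta$ has a smoothing effect. The same argument now works on Lipschitz domains.

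\begin{cor}
Let $\dom$ be $\delta$-admissible and assume \eqref{H}. For $g\in{}_0\B(J)$, the solution $u\in{}_0\M(J)$ of \eqref{eq:heat} with $f=0$ belongs to
\[
W^1_q(J,v_\mu;F^{\sigma}_{p,1,\nu+\sigma p})\cap L_q(J,v_\mu;F^{\sigma+2}_{p,1,\nu+\sigma p})
\]
for every $\sigma>-\frac{1+\nu}p$, with norm $\lesssim\norm{g}_{{}_0\B(J)}$. In particular, for every $k\in\N$ it belongs to $W^1_q(J,v_\mu;W^k_{p,\nu+kp})\cap L_q(J,v_\mu;W^{k+2}_{p,\nu+kp})$.
\end{cor}

\begin{proof}
By \eqref{eq:ident} and (K2), these spaces decrease as $\sigma$ increases, and they embed into $\M(J)$ when $\sigma>s$. Theorem~\ref{thm:main} gives a solution in each of them. By uniqueness in $\M(J)$, it equals $u$. The last claim follows from $F^k_{p,1,\nu+kp}\hookrightarrow F^k_{p,2,\nu+kp}=W^k_{p,\nu+kp}$ and \eqref{eq:lift}.
\end{proof}

\end{document}
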